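\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Large Deviations for Diffusions in Hierarchical Energy Landscapes}
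\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sample path large deviations principle for small noise Langevin
dynamics in potentials with arbitrarily many nested periodic scales. The
dimension, the amplitude of the roughness and the integer ratio between
consecutive scales are arbitrary, and each level has the symmetries of the
cubic lattice. The proof rests on a homogenization theorem that needs no
separation of scales. For self-similar landscapes we obtain an exact
subdiffusive exponent, two-sided heat kernel bounds, a unique scaling limit, a
rate function that is not quadratic, and a multidimensional form of Zwanzig's
formula. We also determine, with no symmetry assumption, exactly when the
effective diffusivity decays exponentially in the number of levels.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the rare events of a diffusion in an energy landscape with
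an unbounded number of scales, none of which is separated from the next. The
basic example is the equation in $\R^d$
\begin{equation}\label{Eq:Model}
dX^\epsilon_t=-\nabla U^\epsilon(X^\epsilon_t)\,dt+\sqrt{2\epsilon}\,dB_t,
\qquad X^\epsilon_0=x_0,
\end{equation}
where $B$ is a Brownian motion and
\begin{equation}\label{Eq:SelfSimilar}
U^\epsilon(x)=V(x)+\epsilon\sum_{k=0}^{n-1}Q\Big(\frac{R^kx}{\delta}\Big).
\end{equation}
Here $Q$ is periodic, $R\ge2$ is a fixed integer, and both $\delta$ and $n$ may
depend on $\epsilon$.

For $n=1$ this is the main example of Dupuis and Spiliopoulos \cite{DS}.
Following \cite{FS}, they distinguish Regimes 1, 2 and 3 according as
$\epsilon/\delta$ tends to infinity, to a positive number or to zero. Their
motivation is the picture of a protein's energy surface as a hierarchy of wells
inside wells \cite{FSW,Zwanzig}. The theory in \cite{DS} keeps one level of this
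hierarchy, as do the related works on importance sampling \cite{DSW}, random
media \cite{AT,Spil} and convergence rates \cite{LWZ}. A fixed number of widely
separated levels can be homogenized one after another \cite{DDP}. When $R$ is
fixed there is no small parameter between one level and the next, and when
$n\to\infty$ the contrast of the medium is unbounded.

We prove a large deviations principle with no restriction on $n$ or $\delta$
(Theorem \ref{T:LDP}). The levels may also differ from each other. For
(\ref{Eq:SelfSimilar}) the answer is governed by one exponent $d_w$, which
exceeds $2$ unless the sum over the levels stays bounded. The effective
diffusivity of $n$ levels is within constant factors of $R^{-n(d_w-2)}$. In
Regime 1 the action is quadratic, once time is rescaled by this factor. In
Regime 3, with many levels on both sides of the length $\epsilon$, the behavior
has no analogue for $n=1$. Moving at velocity $\beta$ costs about
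$|\beta|^{d_w/(d_w-1)}$ when $V=0$, and a force $\zeta$ produces a velocity of
order $|\zeta|^{d_w-1}$. In particular, relaxation to the bottom of a quadratic
well follows a power law.

The closest earlier work is that of Ben Arous and Owhadi \cite{BO} and Owhadi
\cite{Owhadi}, who introduced such landscapes under the name of perpetual
homogenization. In dimension one the effective diffusivity is explicit, and
\cite{Owhadi} expresses its decay rate through topological pressures. In higher
dimensions the bounds of \cite{BO} lose a factor at every level. They show that
the motion is anomalously slow when the ratio of scales is large. They do not
give an exact exponent, matching heat kernel bounds or a scaling limit. We obtain
all three for every $R\ge2$ under cubic symmetry (Theorems \ref{T:Hom} and
\ref{T:Self}). Without symmetry, we give a necessary and sufficient condition
for exponential decay of the diffusivity, again for every $R\geq2$ (Theorem
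\ref{T:Dichotomy}). For weak roughness our exponent agrees with the law
$\exp(-\text{variance}/d)$, which is Zwanzig's formula \cite{Zwanzig} when $d=1$
and a renormalization group prediction in general \cite{DDH}.

Several ideas come from analysis on Sierpi\'nski carpets. The comparison of
conductances by reflection follows \cite{BB90,McG}, the comparison of Poincar\'e
constants with conductances goes back to \cite{KZ}, and the subtraction argument
for uniqueness is that of \cite{BBKT}; see also \cite{CC}. Boundary decay of
energy is used in \cite{HK}, and the use of a Whitney extension to obtain a cutoff
inequality is taken from \cite{EB}. On carpets of arbitrary dimension, the
Harnack inequality was proved in \cite{BB99} by a coupling that relies on exact
local symmetries. Here the coarse levels destroy those symmetries. We replace the
coupling by a short analytic argument, in which the best Poincar\'e constant is
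bounded by half of itself plus a constant (Lemma \ref{L:Flux} and Proposition
\ref{P:Poincare}). Large deviations with a power law action were found on the
Sierpi\'nski gasket, which is finitely ramified, in \cite{BK}.

Section \ref{S:Main} states the results. Section \ref{S:Uniform} contains the
uniform estimates, and Section \ref{S:Limit} the convergence of the process as
the number of levels grows. The Laplace principle is proved in Section
\ref{S:Laplace}. Section \ref{S:Self} treats self-similar landscapes.

\section{Preliminaries and main results}\label{S:Main}

Fix $d\ge1$, an integer $R\ge2$ and $M<\infty$. Unless another dependence is
indicated, the constants $c,C$ and those implicit in $\asymp$ depend only on
$d,R,M$. Let $\T=\R^d/2\Z^d$. Let $G$ be the group generated by the permutations
of the coordinates and the reflections in the hyperplanes $\{x_i=z\}$,
$z\in\Z$. Let $\cQ$ be the set of $G$-invariant, $M$-Lipschitz functions that
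vanish at the origin. It is compact for uniform convergence. An example is a
multiple of $1-\prod_i\cos\pi x_i$.

A \emph{landscape} is a sequence $\bQ=(Q_k)\in\cQ^{\Z}$, and $\cQ^\Z$ has the
product topology. We call $\bQ$ \emph{finite} if $Q_k=0$ for all large positive
$k$. Put
\[
S_{i,j}(x)=\sum_{i\le k<j}Q_k(R^kx),\qquad S_j=S_{0,j},\qquad
W_{\bQ}(x)=\sum_{k<0}Q_k(R^kx).
\]
The function $W_\bQ$ is $M$-Lipschitz. For a Lipschitz function $S$ on $\T$,
define the effective conductivity $a(S)$ and the effective diffusivity $D(S)$ by
\[
v\cdot a(S)v=\min_{\chi\in H^1(\T)}\fint_\T|v+\nabla\chi|^2e^{-S},\qquad
Z(S)=\fint_\T e^{-S},\qquad D(S)=\frac{a(S)}{Z(S)}.
\]
These do not change when $S$ is replaced by $S(R\,\cdot)$, and
$e^{-\osc S}\le D(S)\le1$. If $S$ is $G$-invariant then $a(S)$ and $D(S)$ are
scalars. In that case $a(S)$ is also the minimum of
$\int_{[0,1]^d}|\nabla h|^2e^{-S}$ over functions with $h=x_1$ on the faces
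$x_1=0,1$.

Let $\mathcal W_A$ be the compact space of $A$-Lipschitz functions on $\R^d$,
modulo constants, with locally uniform convergence. For finite $\bQ$ and
$W\in\mathcal W_A$, let $\PP_x^{\bQ,W}$ be the law on $C([0,\infty);\R^d)$ of
the diffusion $Y$ that starts at $x$ and has generator
\begin{equation}\label{Eq:Generator}
\frac1{D(S_\infty)}\big(\Delta-\nabla(S_\infty+W)\cdot\nabla\big).
\end{equation}
Our first result takes the place of the cell problem.

\begin{theorem}\label{T:Hom}
\begin{enumerate}
\item For every landscape and all $0\le j\le n$,
$D(S_n)\asymp D(S_j)D(S_{j,n})$.
\item The map $(\bQ,W,x)\mapsto\PP_x^{\bQ,W}$ extends to a weakly continuous map
on $\cQ^\Z\times\mathcal W_A\times\R^d$.
\item For $\zeta,p\in\R^d$ and $W(y)=W_\bQ(y)+\zeta\cdot y$, the limit along
integers
\begin{equation}\label{Eq:Hamiltonian}
H_\bQ(\zeta,p)=\lim_{T\to\infty}\frac1T\ln\E_x^{\bQ,W}e^{p\cdot(Y_T-x)}
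\end{equation}
exists and does not depend on $x$. The convergence is uniform in $x$, in $\bQ$
and in bounded $(\zeta,p)$. The limit is jointly continuous in $(\bQ,\zeta,p)$.
It is convex in $p$, and superlinear in $p$ uniformly for bounded $\zeta$.
\end{enumerate}
\end{theorem}

For (\ref{Eq:Model}) we assume the following.

\begin{condition}\label{C:Main}
The potential is
$U^\epsilon(x)=V(x)+\epsilon\sum_{k\in\Z}Q^\epsilon_k(R^kx/\ell_\epsilon)$,
where $\nabla V$ is bounded and uniformly continuous and each $\bQ^\epsilon$ is a
finite landscape. As $\epsilon\downarrow0$, possibly along a sequence,
$\bQ^\epsilon\to\bQ$ and $\epsilon/\ell_\epsilon\to\gamma\in(0,\infty)$.
\end{condition}

The levels can always be numbered so that $1\le\epsilon/\ell_\epsilon<R$. By
compactness, the two limits then exist along a subsequence of any sequence. Let
$D^\epsilon=D(S^\epsilon_\infty)$ be the diffusivity of the levels $k\ge0$, and
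put
\[
\cH(x,p)=\gamma^2H_\bQ\Big(\frac{\nabla V(x)}\gamma,\frac p\gamma\Big),\qquad
L(x,\beta)=\sup_p\,[p\cdot\beta-\cH(x,p)].
\]

\begin{theorem}\label{T:LDP}
Assume Condition \ref{C:Main} and let
$\bar X^\epsilon_t=X^\epsilon_{t/D^\epsilon}$. Put
$I(\phi)=\int_0^1L(\phi_t,\dot\phi_t)\,dt$ if $\phi$ is absolutely continuous
with $\phi_0=x_0$, and $I(\phi)=\infty$ otherwise. Then $I$ has compact level
sets in $C([0,1];\R^d)$, and for every bounded continuous $h$ on this space
\[
\lim_{\epsilon\downarrow0}-\epsilon\ln\E\,e^{-h(\bar X^\epsilon)/\epsilon}
=\inf_\phi\,[I(\phi)+h(\phi)].
\]
\end{theorem}

The same holds on any finite time interval. We next take all the levels equal.

\begin{theorem}\label{T:Self}
Let $Q_k=Q\in\cQ$ for all $k\in\Z$. Write $D_n=D(S_n)$ and $H_\infty=H_\bQ$.
There is $d_w=d_w(Q)\ge2$ with the following properties.
\begin{enumerate}
\item $D_n\asymp R^{-n(d_w-2)}$ and $D_{n+1}/D_n\to R^{2-d_w}$. Moreover,
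$d_w>2$ if and only if $\sup_n\|S_n\|_\infty=\infty$. This holds, for instance,
when $\int_\T Q\ne0$.
\item Let $U=\sum_{k\ge0}Q(R^{-k}\cdot)$ and $m=e^{-U}dx$. For
$t\ge\max(1,|x-y|)$, the heat kernel of $\Delta-\nabla U\cdot\nabla$ with
respect to $m$ is bounded above and below by expressions of the form
\[
\frac{c_1}{m(B(x,t^{1/d_w}))}
\exp\Big\{-c_2\Big(\frac{|x-y|^{d_w}}t\Big)^{1/(d_w-1)}\Big\}.
\]
\item $H_\infty(R\zeta,Rp)=R^{d_w}H_\infty(\zeta,p)$ and
$H_\infty(0,p)\asymp|p|^{d_w}$. Every subgradient $\beta$ of
$H_\infty(\zeta,\cdot)$ at $0$ satisfies $|\beta|\asymp|\zeta|^{d_w-1}$ and
$-\zeta\cdot\beta\asymp|\zeta|^{d_w}$.
\item Let $Q\in C^2$, and let $\sigma^2=\lim_n n^{-1}\operatorname{Var}(S_n)$
under the uniform distribution on $\T$. As $\alpha\to0$,
\[
d_w(\alpha Q)=2+\frac{\alpha^2\sigma^2}{d\ln R}+o(\alpha^2).
\]
\end{enumerate}
The constants in (2)--(4) may depend on $Q$.
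\end{theorem}

\begin{remark}\rm
Consider (\ref{Eq:SelfSimilar}) with $Q\in\cQ$, and take
$\ell_\epsilon=\delta R^{-j}$ of the order of $\epsilon$.

In Regime 1, $\bQ=0$ and $D^\epsilon=D_n$. Thus
$L(x,\beta)=|\beta+\nabla V(x)|^2/4$, however fast $n$ grows. Since this does
not depend on $\gamma$, no subsequence is needed.

In Regime 2, with $n\to\infty$ and $j=0$, we have $D^\epsilon=D_n$, and
$Q_k$ equals $Q$ for $k\ge0$ and $0$ for $k<0$.

In Regime 3, suppose that the finest scale $\delta R^{-n}$ is $o(\epsilon)$.
Then $H_\bQ=H_\infty$ and $1/D^\epsilon\asymp(\epsilon R^n/\delta)^{d_w-2}$. By
Theorem \ref{T:Self}(3), paths of zero action satisfy
$-\frac d{dt}V(\phi_t)\asymp|\nabla V(\phi_t)|^{d_w}$. If $d_w>2$, those that
start near a nondegenerate minimum of $V$ approach it at the rate
$t^{-1/(d_w-2)}$. The rate function is periodic in $\ln\gamma$, and we do not
know when it is constant in $\gamma$.
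\end{remark}

Some isotropy is needed for a single time scale to exist. If $Q$ depends only on
$x_1$, the other coordinates are not slowed at all. We do not know whether a
weaker symmetry than $G$ suffices for the theorems above. The last result uses
none. Call $v\ne0$ a \emph{flat direction} if
$\sup_{n,t,x}|S_n(x+tv)-S_n(x)|<\infty$.

\begin{theorem}\label{T:Dichotomy}
Let $Q$ be any Lipschitz function on $\T$, let $S_n=\sum_{k=0}^{n-1}Q(R^k\cdot)$,
and let $D_n$ be the matrix $D(S_n)$. If $v$ is a flat direction, then
$\inf_nv\cdot D_nv>0$. If there is no flat direction, then
$\tr D_n\le Ce^{-cn}$ for some $c,C>0$ that depend on $Q$ and $R$.
\end{theorem}

\section{Estimates that are uniform in the number of scales}\label{S:Uniform}

In this section we bound the conductances and Poincar\'e constants at all scales.
We work with a class of energies that is closed under the subtraction used in
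Proposition \ref{P:Unique}.

\subsection{Cells, Gibbs measures and admissible forms}

A \emph{$j$-cell} is a closed cube $R^{-j}(z+[0,1]^d)$ with $z\in\Z^d$. For
$j\ge0$ the torus has $N_j=(2R^j)^d$ of them, and each point lies in at most
$2^d$. We write $K^*$ for the union of the $j$-cells that touch a $j$-cell $K$,
and $S_j(K)$ for the value of $S_j$ at its center. We use throughout that
\begin{equation}\label{Eq:Distortion}
\Lip(S_{i,j})\le MR^j .
\end{equation}

\begin{lemma}\label{L:Gibbs}
For any sequence of $M$-Lipschitz functions $Q_k$ on $\T$, there is a unique
probability measure $\mu$ on $\T$ such that $e^{S_j}\mu$ is $2R^{-j}$-periodic
for all $j\geq0$. It depends continuously on the sequence. For every $j$-cell
$K$ and $n\ge j$,
\begin{equation}\label{Eq:Gibbs}
\mu(K)\asymp R^{-jd}e^{-S_j(K)}/Z(S_j),\qquad Z(S_n)\asymp Z(S_j)Z(S_{j,n}).
\end{equation}
\end{lemma}

\begin{proof}
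Splitting $\T$ into half-open cubes of side $2R^{-j}$ and using
(\ref{Eq:Distortion}) gives the second estimate, and the first one for such
cubes. A $j$-cell contains a cube of side $2R^{-j-1}$ and lies in one of side
$2R^{-j}$, so (\ref{Eq:Gibbs}) follows. Hence any two nonzero finite measures
with the periodicity property are comparable. Given two probability measures
$\mu,\mu'$ with this property, let $\lambda$ be maximal with $\mu'\ge\lambda\mu$.
If $\mu'-\lambda\mu$ were nonzero it would dominate a multiple of $\mu$. Thus
$\mu'=\mu$. For a finite sequence $\mu$ is proportional to $e^{-S_\infty}dx$.
The periodicity passes to weak limits, which gives existence and continuity.
\end{proof}

In particular $\mu$ is doubling, and so gives no mass to hyperplanes. We write
$f_K=\fint_Kf\,d\mu$.

Let $G_j$ be the finite group of isometries $x\mapsto R^{-j}g(R^jx)$ of $\T$,
$g\in G$. Let $G_j'$ be the subgroup generated by the reflections in the
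hyperplanes $\{x_i=zR^{-j}\}$. It acts simply transitively on the $j$-cells. A
\emph{fold} is a continuous map $\pi:\T\to\T$ such that, for some $j$,
$\pi(x)\in G_jx$ for all $x$. An example is the map $\pi_K$ that sends each
point to its image under $G_j'$ in a given $j$-cell $K$.

Let $\cF$ be a dense subspace of $C(\T)$. Let $\Gamma$ be a symmetric bilinear
map from $\cF\times\cF$ to the finite signed measures on $\T$, with
$\Gamma(f)=\Gamma(f,f)\ge0$. Put $\Gamma^j=e^{S_j}\Gamma$, and let $\cE$ and
$\cE^j$ be the total masses of $\Gamma$ and $\Gamma^j$. For a given $j$, let
$A_0$ and $A_1$ be the sets where $R^jx_1$ is an even and an odd integer. Let
$\cK_j$ be the set of $h\in\cF$ with $h=0$ on $A_0$ and $h=1$ on $A_1$. Define
the conductance of a $j$-cell $K$ by
\[
c_j=N_j^{-1}\inf_{h\in\cK_j}\cE^j(h),\qquad c(K)=c_je^{-S_j(K)}.
\]

\begin{definition}\label{D:Admissible}
The pair $(\cF,\Gamma)$ is \emph{admissible} for $\bQ$ if the following hold.
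\begin{enumerate}
\item[(A1)] If $f=(f_1,\dots,f_m)\in\cF^m$ and $\Phi\in C^1(\R^m)$, then
$\Phi(f)\in\cF$ and $\Gamma(\Phi(f),u)=\sum_i\partial_i\Phi(f)\Gamma(f_i,u)$ for
$u\in\cF$.
\item[(A2)] If $f_k\in\cF$, $f_k\to f$ uniformly and $\sup_k\cE(f_k)<\infty$,
then $f\in\cF$ and $\cE(f_k,u)\to\cE(f,u)$ for $u\in\cF$.
\item[(A3)] $\cF$ is stable under composition with folds, and
$\Gamma^j(f\circ g)(E)=\Gamma^j(f)(gE)$ for $j\ge0$, $g\in G_j$ and Borel $E$.
\item[(A4)] All $c_j$ are positive, and there is $\kappa<\infty$ such that for all
cells $K$ and $f\in\cF$
\begin{equation}\label{Eq:Poincare}
\fint_K|f-f_K|^2d\mu\le\kappa\,\frac{\Gamma(f)(K)}{c(K)}.
\end{equation}
\end{enumerate}
\end{definition}

For finite $\bQ$, the \emph{classical form} $\cF=H^1\cap C$,
$\Gamma(f)=|\nabla f|^2\mu/D(S_\infty)$ is admissible and has $c_0=2^{-d}$.
Indeed $S_{j,\infty}$ is $G_j$-invariant, and (A4) follows from the Euclidean
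Poincar\'e inequality, with a $\kappa$ that may depend on $\bQ$.

Fix an admissible form. The Cauchy--Schwarz inequality holds for $\Gamma$ on
every Borel set, so $\Gamma$ extends to the Hilbert completion $\mathscr H$ of
$(\cF,\cE)$. The convergence in (A2) is weak convergence in $\mathscr H$. Apply
this to $f_k=k^{-1}\sin(kf)$ and the bounded functional
$u\mapsto\Gamma(u,f)(\{f=0\})$. We get $\Gamma(f)(\{f=0\})=0$. Thus $\Gamma$ is
\emph{local}: if $f=f'$ on a Borel set, then $\Gamma(f,u)=\Gamma(f',u)$ on that
set. By density and (A1), $\cF$ contains cutoff functions between any two
disjoint closed sets.

\subsection{Conductances}

Fix $j$ and a minimizing sequence $h_m\in\cK_j$. By averaging we may take it
$G_j'$-invariant. By composing with functions of slope at most $1+o(1)$, we may
assume that $0\le h_m\le1$ and that $h_m$ is constant near $A_0$ and near $A_1$.
The sequence converges in $\mathscr H$ to a limit $h$.

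Fix $m$ with $\cE^j(h_m)\le2N_jc_j$, and let $h^i$ be $h_m$ with $x_1$ and $x_i$
exchanged. By invariance, $\Gamma(h^i)(K)\le Cc(K)$ for each $j$-cell. For a
vertex $z\in R^{-j}\Z^d$, form the product over $i$ of $h^i$ or $1-h^i$,
whichever equals $1$ at $z$. Let $\psi^j_z$ equal this product on the cells that
contain $z$, and $0$ elsewhere. It is the product times a cutoff, so it lies in
$\cF$. These functions sum to one. For a function $u$ on the vertices put
$I_ju=\sum_zu(z)\psi^j_z$. On each cell or face, $I_ju$ is a convex combination
of the values at the vertices of that cell or face, and
\begin{equation}\label{Eq:Interpolation}
\Gamma(I_ju)\le C(\osc_Ku)^2\sum_i\Gamma(h^i)\ \text{ on }K,\qquad
\Gamma(I_ju)(K)\le Cc(K)(\osc_Ku)^2 .
\end{equation}

We next construct the flux of $h$. Suppose $v\in\cF$, $v\ge0$ on $A_1$ and
$v\le0$ on $A_0$. Truncating $h_m+tv$ shows that $\cE^j(h+tv)\ge\cE^j(h)$ for
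$t>0$, so $\cE^j(h,v)\ge0$. By the Riesz theorem there are $G_j'$-invariant
measures $\nu^0$ on $A_0$ and $\nu^1$ on $A_1$ such that
\begin{equation}\label{Eq:Flux}
\cE^j(h,v)=N_jc_j\,(\nu^1(v)-\nu^0(v)),\qquad v\in\cF.
\end{equation}
The choices $v=h_m$ and $v=1$ show that both are probability measures. For a face
$F\subset A_s$ of a $j$-cell $K$, let $\nu_F$ be the image of $\nu^s$ under
$\pi_K$. It is the same for the two cells that share $F$. Since $\nu^s$ is the
average of the images of $\nu_F$ under $G'_j$, we have $\nu_F\le N_j\nu^s$. For
faces normal to $e_i$, define $\nu_F$ by exchanging $x_1$ and $x_i$.

\begin{lemma}\label{L:Faces}
For any two faces $F,F'$ of a cell $K$,
$|\nu_F(f)-\nu_{F'}(f)|^2\le C\,\Gamma(f)(K)/c(K)$.
\end{lemma}

\begin{proof}
It suffices to bound the left side by $C\,\Gamma^j(f)(K)/c_j$, so we may take
$K=[0,R^{-j}]^d$. Locality and (A3) give
$\cE^j(f\circ\pi_K)\le N_j\Gamma^j(f)(K)$. Thus (\ref{Eq:Flux}) with
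$v=f\circ\pi_K$ proves the claim for opposite faces. Let $\varpi:K\to K$ replace
$(x_1,x_i)$ by $(x_1\vee x_i,x_1\wedge x_i)$. It fixes the face
$\{x_1=R^{-j}\}$ pointwise, and it carries the measure on $\{x_1=0\}$ to the one
on $\{x_i=0\}$. The function $v=f\circ\varpi\circ\pi_K$ has
$\cE^j(v)\le2N_j\Gamma^j(f)(K)$. This proves the claim for $\{x_1=R^{-j}\}$ and
$\{x_i=0\}$. The triangle inequality gives the other cases.
\end{proof}

\begin{lemma}\label{L:Mult}
For $0\le i\le j$, $\ c_i\asymp R^{(j-i)(d-2)}a(S_{i,j})\,c_j$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the minimum of $\sum_Ke^{-S_{i,j}(K)}(\osc_Ku)^2$. The sum is
over the $j$-cells, and $u$ ranges over functions on their vertices that satisfy
the constraints defining $\cK_i$. Since $I_ju\in\cK_i$, (\ref{Eq:Interpolation})
gives $N_ic_i\le Cc_j\Theta$.

Conversely, given $f\in\cK_i$, put $u(z)=\nu_{F}(f)$, where $F$ is a face of a
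$j$-cell that is normal to $e_1$ and contains $z$. Then $u$ satisfies the
constraints. Lemma \ref{L:Faces} gives
$c_j(\osc_Ku)^2\le C\,\Gamma^j(f)(K^*)$, and so $c_j\Theta\le C\cE^i(f)$.

Thus $c_i/c_j\asymp\Theta/N_i$, which depends only on $S_{i,j}$. We may therefore
evaluate the ratio for the form $|\nabla f|^2e^{-S_j}dx$. For this form
$c_j=R^{-j(d-2)}$ and $c_i=R^{-i(d-2)}a(S_{i,j})$.
\end{proof}

Apply the lemma with $i=0$ to the form $|\nabla f|^2e^{-S_n}dx$. It gives
$a(S_n)\asymp a(S_j)a(S_{j,n})$, which with (\ref{Eq:Gibbs}) proves Theorem
\ref{T:Hom}(1). For any admissible form and any $j$-cell $K$ it follows that
\begin{equation}\label{Eq:Time}
\frac{\mu(K)}{c(K)}\asymp\frac{\tau_j}{c_0},\qquad\text{where }\
\tau_j=R^{-2j}D(S_j)\ \text{ satisfies }\
C^{-m}\le\frac{\tau_{j+m}}{\tau_j}\le CR^{-2m}.
\end{equation}

\subsection{The Poincar\'e inequality}

Lemma \ref{L:Faces} controls $f$ only through the face measures, and these might
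concentrate on small sets that are badly connected to the rest of the cell. The
next lemma rules this out.

\begin{lemma}\label{L:Flux}
There is $\theta=\theta(d,R,M)<1$ such that for each face $F$ of a $j$-cell $K$
and each $k\ge j$
\[
\sum_J\frac{\nu_F(J)^2}{c(J)}\le\frac{C\theta^{k-j}}{c(K)},
\]
where the sum is over the $k$-cells $J\subset K$ that have a face in $F$.
\end{lemma}

\begin{proof}
We take $F\subset A_0$. For $A_1$ one replaces $h$ by $1-h$. Put
$\rho=\dist(\cdot,A_0)$. Let $k>j$ and $t=R^{-k}$, and let $\pi$ be the fold that
replaces $x_1$ by $\dist(x_1,2t\Z)$. The function $h_m\circ\pi$ vanishes near
$\{x_1\in2t\Z\}$. Hence $v_m=1_{\{\rho\le2t\}}\,h_m\circ\pi$ belongs to $\cF$ and
vanishes on $A_0\cup A_1$. On $\{\rho\le t\}$ it equals $h_m$. On each slab of
$\{t\le\rho\le2t\}$ it is $h_m$ composed with a reflection in $G_k$ that moves
the points of the slab by at most $2t$. By (A3) and (\ref{Eq:Distortion}),
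\[
\Gamma^j(v_m)(t<\rho\le2t)\le C\,\Gamma^j(h_m)(\rho\le t).
\]
By (\ref{Eq:Flux}), $\cE^j(h,v_m)=0$, that is,
\[
\Gamma^j(h,h_m)(\rho\le t)=-\Gamma^j(h,v_m)(t<\rho\le2t).
\]
Apply the Cauchy--Schwarz inequality and let $m\to\infty$. We obtain
$\Gamma^j(h)(\rho\le t)\le C\,\Gamma^j(h)(t<\rho\le2t)$. With $\theta=C/(1+C)$,
this gives $\Gamma^j(h)(\rho\le t)\le\theta\,\Gamma^j(h)(\rho\le Rt)$. Iterating
and using $G'_j$-invariance, we find for all $k\ge j$
\begin{equation}\label{Eq:Layer}
\Gamma^j(h)\big(K^*\cap\{\rho\le R^{-k}\}\big)\le C\theta^{k-j}c_j .
\end{equation}

Now let $\psi$ be the sum of $\psi^k_z$ over the vertices of $J\cap F$. It equals
$1$ on $J\cap F$, vanishes on $A_1$, and satisfies
$\cE^j(\psi)\le Cc_jc(J)/c(K)$. By (\ref{Eq:Flux}),
\[
c_j^2\,\nu_F(J)^2\le\cE^j(h,\psi)^2\le
\frac{Cc_j\,c(J)}{c(K)}\,\Gamma^j(h)\big(J^*\cap\{\rho\le R^{-k}\}\big).
\]
Divide by $c_j^2c(J)$, sum over $J$ and use (\ref{Eq:Layer}).
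\end{proof}

\begin{proposition}\label{P:Poincare}
Every admissible form satisfies (\ref{Eq:Poincare}) with $\kappa\le C$. If two
$j$-cells $K,K'$ share a face, then
\begin{equation}\label{Eq:Neighbors}
|f_K-f_{K'}|^2\le C\,\Gamma(f)(K\cup K')/c(K).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa<\infty$ be the best constant, and let $F$ be a face of a $j$-cell
$K$. For $x\in F$ choose measurably a nested sequence of $k$-cells $J_k\ni x$
with $J_j=K$. Since $f$ is continuous,
$f(x)-f_K=\sum_{k\ge j}(f_{J_{k+1}}-f_{J_k})$. Bound each term by
(\ref{Eq:Poincare}) on $J_k$ and integrate against $\nu_F$. The Cauchy--Schwarz
inequality and Lemma \ref{L:Flux} give
\begin{equation}\label{Eq:Trace}
|\nu_F(f)-f_K|\le C\sum_{k\ge j}\sum_J\nu_F(J)
\Big(\frac{\kappa\,\Gamma(f)(J)}{c(J)}\Big)^{1/2}
\le C\Big(\frac{\kappa\,\Gamma(f)(K)}{c(K)}\Big)^{1/2}.
\end{equation}

Now divide $K$ into $(j+m)$-cells $J$, and choose a face $F_J$ of each. Apply
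(\ref{Eq:Poincare}) and (\ref{Eq:Trace}) on $J$, and then (\ref{Eq:Time}). With
$C$ independent of $m$,
\[
\sum_J\int_J|f-\nu_{F_J}(f)|^2d\mu\le
C\kappa\sum_J\frac{\mu(J)}{c(J)}\Gamma(f)(J)
\le C\kappa R^{-2m}\frac{\mu(K)}{c(K)}\Gamma(f)(K).
\]
By Lemma \ref{L:Faces} along chains of cells in $K$, any two of the numbers
$\nu_{F_J}(f)$ differ by at most $C_m(\Gamma(f)(K)/c(K))^{1/2}$, where $C_m$ does
not involve $\kappa$. Hence $\kappa\le CR^{-2m}\kappa+CC_m^2$. Choosing $m$ with
$CR^{-2m}\le1/2$ bounds $\kappa$. Finally, (\ref{Eq:Neighbors}) follows from
(\ref{Eq:Trace}) for the common face.
\end{proof}

\begin{proposition}\label{P:Unique}
Two admissible forms for the same landscape have the same domain and are
proportional.
\end{proposition}

\begin{proof}
Call them $(\cF,\Gamma)$ and $(\cF',\Gamma')$. By Lemma \ref{L:Mult},
$c'(K)/c(K)\asymp c_0'/c_0$. Given $f\in\cF$, let $u(z)$ be its average over a
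$j$-cell that contains $z$, and let $f_j=I_j'u\in\cF'$. Then $f_j\to f$
uniformly. By (\ref{Eq:Interpolation}) and (\ref{Eq:Neighbors}),
$\Gamma'(f_j)(K)\le C(c_0'/c_0)\Gamma(f)(K^*)$. So (A2) shows that $f\in\cF'$ and
that $f_j\to f$ weakly. For closed $E$ it follows that
\[
\Gamma'(f)(E)\le\liminf_j\Gamma'(f_j)(E)\le C(c_0'/c_0)\Gamma(f)(E).
\]
By symmetry $\cF=\cF'$ and
\begin{equation}\label{Eq:Compare}
C^{-1}(c_0'/c_0)\Gamma\le\Gamma'\le C(c_0'/c_0)\Gamma .
\end{equation}

Let $\lambda$ be maximal with $\Gamma'(f)\ge\lambda\Gamma(f)$ for all $f$. For
$0<\eta<\lambda$, the form $\Gamma''=\Gamma'-(\lambda-\eta)\Gamma$ lies between
$\eta\Gamma$ and $\Gamma'$, and is therefore admissible. Apply (\ref{Eq:Compare})
to $\Gamma''$. The lower bound and the maximality of $\lambda$ give
$c_0''/c_0\le C\eta$. The upper bound then gives $\Gamma''\le C^2\eta\Gamma$.
Letting $\eta\downarrow0$ shows that $\Gamma'=\lambda\Gamma$.
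\end{proof}

\section{Limiting behavior as the number of scales grows}\label{S:Limit}

In this section we prove Theorem \ref{T:Hom}(2).

\subsection{Harnack inequality and tightness}

We use the following known result. See \cite[Theorem 1.2]{GHL} together with
\cite{BGK}, and the earlier \cite{BBK}.

\begin{theorem}\label{T:Cited}
Let $m$ be a doubling measure on $\R^d$ with a positive continuous density, and
let $\Gamma(f)$ be a constant multiple of $|\nabla f|^2m$. Let $\Psi$ be an
increasing homeomorphism of $[0,\infty)$ with
$C^{-1}(r/s)^2\le\Psi(r)/\Psi(s)\le C(r/s)^C$ for $s\le r$. Assume that for all
$x,r$ and smooth $f$
\[
\inf_{a\in\R}\int_{B(x,r)}|f-a|^2dm\le C\Psi(r)\,\Gamma(f)(B(x,Cr)).
\]
Assume also that each annulus $E=B(x,s+r)\setminus B(x,s)$ has a cutoff function
$\varphi$, equal to $1$ on the inner ball and $0$ off the outer one, with
\[
\int_Ef^2d\Gamma(\varphi)\le C\,\Gamma(f)(E)+\frac C{\Psi(r)}\int_Ef^2dm .
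\]
Then the heat kernel is bounded above and below by expressions of the form
\[
\frac{c_1}{m(B(x,\Psi^{-1}(t)))}
\exp\Big\{-c_2\sup_{s>0}\Big(\frac{c_3|x-y|}s-\frac t{\Psi(s)}\Big)\Big\}.
\]
The probability of leaving $B(x,r)$ from $x$ by time $t$ is at most
$C\exp\{-c(\Psi(r)/t)^c\}$. The parabolic Harnack inequality, and hence the
H\"older estimate, holds on cylinders of radius $r$ and duration $\Psi(r)$. All
constants depend only on those in the hypotheses.
\end{theorem}

\begin{proposition}\label{P:Harnack}
For finite $\bQ$, the classical form, lifted to $\R^d$, satisfies these
hypotheses with constants that depend only on $d,R,M$. Here
$\Psi(R^{-j})\asymp\tau_j$ for $j\ge0$ and $\Psi(r)\asymp r^2$ for $r\ge1$.
\end{proposition}

\begin{proof}
Lengths larger than one reduce to lengths smaller than one by rescaling, which
inserts zeros at the start of $(Q_k)_{k\ge0}$. Doubling, the bounds on $\Psi$ and
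the Poincar\'e inequality follow from (\ref{Eq:Gibbs}), (\ref{Eq:Time}) and
Proposition \ref{P:Poincare}.

For a classical form the minimizer $h$ is Lipschitz, and from now on we build
$\psi_z^j$ from $h$ itself. Take $\varphi=I_j1_{B(x,s+r/2)}$, where $R^{-j}$ is
comparable to $r$ and less than $r/(4\sqrt d)$. By (\ref{Eq:Interpolation}) and
(\ref{Eq:Time}), it is enough to prove for each $j$-cell $K$ that
\begin{equation}\label{Eq:Cutoff}
\int_Kf^2d\Gamma^j(h)\le C\,\Gamma^j(f)(K)+Cc_j\fint_Kf^2d\mu .
\end{equation}
Let $F$ and $F'$ be the faces of $K$ on which $h=1$ and $h=0$. By
(\ref{Eq:Flux}) applied to $v\circ\pi_K$, we have
$\Gamma^j(h,v)(K)=c_j\nu_F(v)$ whenever $v$ vanishes on $F'$. Taking $v=f^2h$
gives
\[
\int_Kf^2d\Gamma^j(h)\le2c_j\nu_F(f^2)+4\,\Gamma^j(f)(K).
\]
Suppose $\tilde f$ equals $f$ on $F$ and vanishes near $F'$. Take
$v=\tilde f^2/h$ and use $\nabla h\cdot\nabla v\le|\nabla\tilde f|^2$. This gives
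$c_j\nu_F(f^2)\le\Gamma^j(\tilde f)(K)$. It remains to find such an $\tilde f$
whose energy is bounded by the right side of (\ref{Eq:Cutoff}).

Let $\rho=\dist(\cdot,F)$ on $K$, and let $\eta_k=I_k1_{\{\rho\le R^{-k}\}}$. The
functions $(\eta_k-\eta_{k+1})\psi^k_z$, $k\ge j+2$, are nonnegative and
supported in $\{R^{-k-1}\le\rho\le2R^{-k}\}$. They sum to one on
$\{0<\rho\le R^{-j-2}\}$. Let $J(k,z)$ be a $k$-cell nearest to $z$ among those
in $K\cap\{R^{-k}\le\rho\le2R^{-k}\}$, and put
\[
\tilde f=\sum_{k\ge j+2}\sum_zf_{J(k,z)}\,(\eta_k-\eta_{k+1})\psi^k_z .
\]
This extends continuously to $F$, where it equals $f$.

The function with index $(k,z)$ has $\Gamma$-energy at most $Cc(J(k,z))$, and its
support meets a bounded number of the other supports. When two supports meet, the
two cells are joined in $K$ by a chain of bounded length. Its members have size
and distance to $F$ of order $R^{-k}$, and consecutive members are neighbors or
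parent and child. Proposition \ref{P:Poincare} bounds the squared difference of
the two coefficients by $C/c(J(k,z))$ times the energy of $f$ on the chain. The
chains have bounded overlap. Hence
$\Gamma(\tilde f)(\rho\le R^{-j-2})\le C\,\Gamma(f)(K)$. On the rest of $K$ only
a bounded number of terms appear, and their squared coefficients are at most
$C\fint_Kf^2d\mu$. Multiplying by $e^{S_j(K)}$ proves (\ref{Eq:Cutoff}).
\end{proof}

Multiplying $m$ and $\Gamma$ by $e^{-W}$, with $W$ bounded, preserves the
hypotheses. On a given ball, any $W\in\mathcal W_A$ can be replaced by a bounded
truncation. So the Harnack, H\"older and exit estimates hold for
(\ref{Eq:Generator}) on balls of bounded radius, uniformly over finite $\bQ$ and
$W\in\mathcal W_A$. In particular the laws of $Y-x$ are tight. With constants
that also depend on $A$, we have
\begin{equation}\label{Eq:Moments}
\E_x^{\bQ,W}\exp\Big\{\lambda\sup_{s\le t}|Y_s-x|\Big\}\le e^{C_\lambda(1+t)},
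\qquad \PP_x^{\bQ,W}(|Y_1-x-v|\le1)\ge c_{|v|}>0 .
\end{equation}
For the first bound, let $\tau$ be the time needed to move a unit distance.
Choose $b$ so large that $\E e^{-b\tau}\le e^{-\lambda-1}$ from every starting
point. By the strong Markov property, the probability of moving a distance $k$ by
time $t$ is at most $e^{bt-(\lambda+1)k}$. For the second bound, apply a Harnack
chain to $(t,y)\mapsto\PP_y(|Y_t-x-v|\le1)$, which is at least $1/2$ at $y=x+v$
for small $t$.

\subsection{Weak convergence analysis}

Let $\bQ^n\to\bQ$, with each $\bQ^n$ finite. Let $\Gamma_n$ be the classical
forms, with $\cE_n=\infty$ off $H^1$. We use De Giorgi's variational convergence
on $C(\T)$. It requires $\cE(f)\le\liminf\cE_n(f_n)$ whenever $f_n\to f$
uniformly, and $\cE_n(f_n)\to\cE(f)$ for some such sequence, called a
\emph{recovery sequence}.

\begin{proposition}\label{P:Forms}
There is an admissible form $(\cF,\Gamma)$ for $\bQ$ with $c_0=2^{-d}$. If
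$w_n\to w>0$ in $C(\T)$, then $\int w_n\,d\Gamma_n$ converges variationally to
$\int w\,d\Gamma$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:Unique} it suffices to prove this along a subsequence of
any subsequence. So we may assume that $\cE_n$ converges to a lower
semicontinuous quadratic form $\cE$, with domain $\cF$
\cite[Theorems 8.5 and 11.10]{DalMaso}. Fix $j$. The minimizers $h_n\in\cK^n_j$
have bounded energy, by Lemma \ref{L:Mult}. After odd reflection and rescaling
they are harmonic for the landscape $(Q^n_{j+k})_k$. So they are equicontinuous,
by Proposition \ref{P:Harnack}. Limit points of the interpolants $I^n_ju$
therefore lie in $\cF$, and $\cF$ is dense in $C(\T)$.

Call $(v_n)$ \emph{null} if $v_n\to0$ uniformly and $\cE_n(v_n)$ is bounded. Let
$f_n\to f$ uniformly with bounded energy. Then $(f_n)$ is a recovery sequence if
and only if $\cE_n(f_n,v_n)\to0$ for all null $(v_n)$. For necessity, expand
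$\cE_n(f_n+tv_n)$. For sufficiency, let $v_n$ be the difference between $f_n$ and
a recovery sequence. For recovery sequences $(f_n),(u_n)$ and null $(v_n)$,
\begin{align*}
\int u_n\,d\Gamma_n(f_n,v_n)&=\cE_n(f_n,u_nv_n)-\int v_n\,d\Gamma_n(f_n,u_n)\to0,\\
\int u_n\,d\Gamma_n(f_n)&=\cE_n(f_n,u_nf_n)-\tfrac12\cE_n(u_n,f_n^2)
\to\cE(f,uf)-\tfrac12\cE(u,f^2).
\end{align*}
Since $\cF$ is dense, $\Gamma_n(f_n,v_n)\to0$ weakly, and $\Gamma_n(f_n)$
converges weakly to a measure $\Gamma(f)$ that depends only on $f$. Any sequence
that tends to $f$ with bounded energy has the form $f_n+v_n$. This proves the
convergence of the weighted forms.

It remains to check admissibility. The weak convergence
$\Gamma_n(f_n,v_n)\to0$ and the criterion above show that $C^1$ functions of
recovery sequences are recovery sequences. The same is true of $f_n\circ g$ for
$g\in G_j$. So (A1) and the invariance in (A3) pass to the limit. For a fold
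$\pi$ we have $\cE_n(f_n\circ\pi)\le C_\pi\cE_n(f_n)$, so $f\circ\pi\in\cF$.
Property (A2) follows from lower semicontinuity, by expanding
$\cE(u+t(f_k-f))$.

Equicontinuity of $h_n$ gives $c_j\le\liminf c_j^n$. Truncating a recovery
sequence for an element of $\cK_j$ gives $\limsup c^n_j\le c_j$. Hence
$c_0=2^{-d}$, and $c_j>0$ by Lemma \ref{L:Mult}. Finally, (\ref{Eq:Poincare})
passes to the limit with $\kappa\le C$. Indeed $\mu_n\to\mu$, $\mu(\partial K)=0$
and $\limsup\Gamma_n(f_n)(K)\le\Gamma(f)(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hom}(2)]
Let also $W_n\to W$ in $\mathcal W_A$ and $x_n\to x$. It suffices to prove that
$\PP_{x_n}^{\bQ^n,W_n}$ converges, since finite landscapes are dense and two
approximating sequences can be interlaced.

Restrict $W_n$ to $[-R^m/2,R^m/2]^d$ and extend it by reflections. By
(\ref{Eq:Moments}), the resulting change in the law on a bounded time interval
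tends to zero as $m\to\infty$, uniformly in $n$. After rescaling by $R^{-m}$, we
may thus assume that the $W_n$ are functions on $\T$ that converge uniformly.

Let $P^n_t$ be the semigroup on $\T$, and let $f\in C(\T)$. The functions
$P^n_tf$ are bounded, and equicontinuous in $(t,x)$ for $t>0$. For $b>0$, the
resolvent $u_n=\int_0^\infty e^{-bt}P_t^nf\,dt$ minimizes
\[
\int e^{-W_n}d\Gamma_n(u)+\int(bu^2-2fu)e^{-W_n}d\mu_n .
\]
The $u_n$ are equicontinuous. By Proposition \ref{P:Forms}, they converge
uniformly to the unique minimizer of the limiting functional. By uniqueness of
Laplace transforms, $P^n_tf$ converges uniformly for each $t>0$. The Markov
property gives convergence of the finite dimensional distributions on $\T$. The
laws are tight, and a continuous path is determined by its starting point and its
projection to $\T$. This proves the claim.
\end{proof}

\section{The effective Hamiltonian and the Laplace principle}\label{S:Laplace}

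We can translate $x$ into $[0,2]^d$, and
$\cQ^\Z\times\mathcal W_A\times[0,2]^d$ is compact. So Theorem \ref{T:Hom}(2) and
(\ref{Eq:Moments}) have the following consequence.

\smallskip
\noindent(U) \emph{For fixed $T$, the expectation $\E_x^{\bQ,W}f(Y_T-x)$ is
uniformly continuous in $(\bQ,W(x+\cdot))$. The modulus is uniform in $x$, and in
$f$ ranging over a locally equicontinuous family with $|f(y)|\le Ce^{C|y|}$.}

\subsection{The effective Hamiltonian}

\begin{proof}[Proof of Theorem \ref{T:Hom}(3)]
Constants here may depend on a bound for $|\zeta|+|p|$. First let $\bQ$ be
finite. Let $W^m(y)=S_{-m,0}(y)+\zeta\cdot y$, and let $P_t$ and $P^m_t$ be the
semigroups with potentials $W$ and $W^m$. The second generator has
$2R^m$-periodic coefficients. By the Krein--Rutman theorem there are $H^m\in\R$
and a positive $2R^m$-periodic function $\varphi$ such that
\[
u(y)=e^{p\cdot y}\varphi(y)\quad\text{satisfies}\quad P^m_tu=e^{tH^m}u .
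\]
By (\ref{Eq:Moments}), $|H^m|\le C$. Apply the local Harnack and H\"older
estimates to $e^{tH^m}u$. They show that the functions $u(x+\cdot)/u(x)$ form a
family as in (U), uniformly in $m$, $x$ and $\bQ$. They also give
$\osc\ln\varphi\le C_m$.

Since $\Lip(W-W^m)\le MR^{-m}$, (U) gives $|P_1u-P_1^mu|\le\eta_mu$, where
$\eta_m\to0$ uniformly in $\bQ$. Iterating, we obtain for large $m$
\begin{equation}\label{Eq:Cauchy}
\Big|\frac1T\ln\E_x^{\bQ,W}e^{p\cdot(Y_T-x)}-H^m\Big|\le C\eta_m+\frac{C_m}T .
\end{equation}
So the values of the expression in (\ref{Eq:Hamiltonian}) at $(T,x)$ and
$(T',x')$ are close when $T$ and $T'$ are large, uniformly over finite $\bQ$. By
continuity this holds for all $\bQ$. Thus the limit exists uniformly, and it
inherits continuity and convexity. The second bound in (\ref{Eq:Moments}) gives
$H_\bQ(\zeta,p)\ge p\cdot v-|p|+\ln c_{|v|}$ for all $v$, which is
superlinearity.
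\end{proof}

\begin{lemma}\label{L:Negative}
If $\zeta\ne0$, then $H_\bQ(\zeta,\zeta/2)<0$.
\end{lemma}

\begin{proof}
Keep the notation above, with $p=\zeta/2$. Then $u^2e^{-W^m}$ is periodic. Let
$\|\cdot\|$ be the norm of $L^2(e^{-W^m}\mu)$ on one period. Integration by parts
over that period gives $-H^m\|u\|^2=\int e^{-W^m}d\Gamma(u)$. For $v\in2\Z^d$,
Proposition \ref{P:Poincare} on the $0$-cells gives
\[
\|u(\cdot+v)-u\|^2\le C_v\int e^{-W^m}d\Gamma(u).
\]
Since $|S_{-m,0}(y+v)-S_{-m,0}(y)|\le C\ln(2+|v|)$, a change of variables gives
\[
\|u(\cdot+v)\|^2\ge e^{\zeta\cdot v-C\ln(2+|v|)}\|u\|^2 .
\]
Choose $v$ so that the exponential is at least $4$. Then $H^m\le-1/C_v$ for all
$m$ and all finite $\bQ$. The lemma follows from (\ref{Eq:Cauchy}) and
continuity.
\end{proof}

\subsection{Proof of Theorem \ref{T:LDP}}

We prove the equivalent large deviations principle. The passage from local
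exponential moments to path space follows the classical scheme of \cite{DE,FW}.

The process $Y_s=\ell_\epsilon^{-1}\bar X^\epsilon_{s\ell_\epsilon^2/\epsilon}$
has generator (\ref{Eq:Generator}), with landscape $\bQ^\epsilon$ and
$W=W_{\bQ^\epsilon}+V(\ell_\epsilon\,\cdot)/\epsilon$. For an integer $T$ put
$\Delta=T\ell^2_\epsilon/\epsilon$ and
\[
\cH_\epsilon(x,p)=\frac\epsilon\Delta\ln\E_xe^{p\cdot(\bar X^\epsilon_\Delta-x)/\epsilon}.
\]
For bounded $y$, the difference between $(V(x+\ell_\epsilon y)-V(x))/\epsilon$ and
$\nabla V(x)\cdot y/\gamma$ tends to zero uniformly in $x$. Use (U) for fixed
$T$, and then Theorem \ref{T:Hom}(3). We can thus let $T=T(\epsilon)\to\infty$ so
slowly that $\Delta\to0$ and
\begin{equation}\label{Eq:Local}
\cH_\epsilon(x,p)\to\cH(x,p)\quad\text{uniformly in $x\in\R^d$ and bounded $p$.}
\end{equation}

By (\ref{Eq:Moments}), the probability that $\bar X^\epsilon$ moves a distance
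$\eta$ during a given time interval of length $t$ is at most
$\exp\{(C_\lambda(\epsilon+t)-\lambda\eta)/\epsilon\}$, for every $\lambda$. So
the family is exponentially tight, and its oscillations between the times
$t_i=i\Delta$ are superexponentially negligible. For bounded adapted $p_i$, the
random variable
\[
\mathcal M=\exp\frac1\epsilon\sum_i\Big[p_i\cdot(\bar X^\epsilon_{t_{i+1}}
-\bar X^\epsilon_{t_i})-\Delta\,\cH_\epsilon(\bar X^\epsilon_{t_i},p_i)\Big]
\]
has mean one.

\smallskip
\noindent\emph{Upper bound.} Let $\phi$ be continuous with $\phi_0=x_0$, and take
$p_i=p(t_i)$ for a step function $p$. Chebyshev's inequality and
(\ref{Eq:Local}) give
\[
\lim_{\eta\downarrow0}\limsup_{\epsilon\downarrow0}\epsilon\ln
\PP(\|\bar X^\epsilon-\phi\|_\infty\le\eta)
\le-\Big[\int_0^1p\cdot d\phi-\int_0^1\cH(\phi_t,p(t))\,dt\Big].
\]
The supremum of the bracket over $p$ is $I(\phi)$. Indeed, $\cH$ is bounded for
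bounded $p$ and vanishes at $p=0$, so a finite supremum forces $\phi$ to be
absolutely continuous. One can then pass to bounded measurable $p$ and optimize
pointwise. With exponential tightness this proves the upper bound.

\smallskip
\noindent\emph{Lower bound.} The function $L$ is nonnegative, finite and
continuous. Let $I(\phi)<\infty$. Reparametrize $\phi$ to have unit speed on the
set where $|\dot\phi|>k$, and restrict the result to $[0,1]$. This adds at most
$C\int_{\{|\dot\phi|>k\}}|\dot\phi|\,dt$ to the cost, and the new path tends to
$\phi$ as $k\to\infty$. So we may assume that $\phi$ is Lipschitz.

Put $\beta_i=(\phi_{t_{i+1}}-\phi_{t_i})/\Delta$, and let $p_i$ maximize
$p\cdot\beta_i-\cH_\epsilon(\bar X^\epsilon_{t_i},p)$. By convexity,
superlinearity and (\ref{Eq:Local}), the $p_i$ are bounded and the maximum is
$L(\bar X^\epsilon_{t_i},\beta_i)+o(1)$. Under $\bar\PP=\mathcal M\,\PP$, the
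increment $\xi_i=\bar X^\epsilon_{t_{i+1}}-\bar X^\epsilon_{t_i}$ has conditional
mean $\Delta\beta_i$. For $|q|\le1$, the conditional mean of
$e^{q\cdot\xi_i/\epsilon}$ is at most $e^{C\Delta/\epsilon}$. Since
$\epsilon\le\Delta$, Jensen's inequality bounds that of $e^{q\cdot\xi_i/\Delta}$
by $e^C$. So the conditional variance of $\xi_i$ is $O(\Delta^2)$.

By Doob's inequality, $\max_i|\bar X^\epsilon_{t_i}-\phi_{t_i}|\to0$ and
$\epsilon\ln\mathcal M\to I(\phi)$ in $\bar\PP$-probability. Hence for each
$\eta>0$
\[
\PP\Big(\max_i|\bar X^\epsilon_{t_i}-\phi_{t_i}|<\eta\Big)
\ge e^{-(I(\phi)+o(1))/\epsilon}.
\]
This gives the lower bound. Compactness of the level sets follows from the lower
bound and exponential tightness. \hfill$\square$

\section{Self-similar landscapes}\label{S:Self}

In this section all levels equal $Q$. Let $\mu_n$ be the probability measure on
$\T$ proportional to $e^{-S_n}dx$. By Lemma \ref{L:Gibbs}, $\mu_n\to\mu$.

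\subsection{Proof of Theorem \ref{T:Dichotomy}}

Let $v$ be a flat unit vector. Then $e^{-S_n}$ is comparable, uniformly in $n$,
to a weight $w_n$ that is constant along $v$. The first claim follows from
$\int w_n|v+\nabla\chi|^2\ge\int w_n(1+v\cdot\nabla\chi)^2\ge\int w_n$.

For the second claim, let $\lambda_n$ be the minimum of
$\int|\nabla\Phi|^2d\mu_n$ over maps $\Phi=\mathrm{id}+\chi$ with
$\chi\in H^1(\T;\R^d)$ and $|\chi_i|\le1$. We consider two cases.

\smallskip
\noindent\emph{Case 1: $\inf_{n\geq1}\lambda_n=0$.} Let $\Phi$ be a minimizer for
$\lambda_m$, mollified at scale $R^{-m}$. Define
\begin{equation}\label{Eq:Compose}
\Phi_0=\mathrm{id},\qquad\Phi_{k+1}(x)=\Phi\big(R^{-m}\Phi_k(R^mx)\big).
\end{equation}
The components of $\Phi_k-\mathrm{id}$ are periodic and bounded by $2$. Thus
$\nabla\Phi_{k+1}(x)=\nabla\Phi(x')\nabla\Phi_k(R^mx)$ with
$|x'-x|\le CR^{-m}$. Here $|\nabla\Phi(x')|^2$ is at most $C$ times the mean
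square gradient of the minimizer on $B(x,CR^{-m})$. Split $\T$ into cubes of side
$2R^{-m}$, and use (\ref{Eq:Distortion}) and (\ref{Eq:Gibbs}). We get
\[
\int|\nabla\Phi_{k+1}|^2d\mu_{(k+1)m}\le C\lambda_m\int|\nabla\Phi_k|^2d\mu_{km}.
\]
Choose $m$ with $C\lambda_m\le1/2$. Then $\tr D_{km}\le d\,2^{-k}$. Since
$D_{n+1}\le CD_n$, the decay is exponential.

\smallskip
\noindent\emph{Case 2: $\inf_{n\geq1}\lambda_n>0$.} We find a flat direction.
There are $c>0$ and $i$ such that, for infinitely many $n$, the gradient $v_n$ of
the $i$th component of the minimizer satisfies $c\le\int|v_n|^2d\mu_n\le1$. The
variational inequality for this minimizer gives
\[
\int v_n\cdot(e_i+\nabla\chi)\,d\mu_n\ge c\qquad
\text{for all smooth $\chi$ on $\T$ with }|\chi|\le1 .
\]
Along a subsequence $v_n\mu_n\to v\mu$ weakly, with $v\in L^2(\mu)$, and the
inequality persists. So $v$ is not zero, and $\varrho=\operatorname{div}(v\mu)$
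is a finite measure. By the differentiation theorem for measures, there is a
$\mu$-Lebesgue point $x$ of $v$ with $v_0=v(x)\ne0$ and
$|\varrho|(B(x,r))=O(\mu(B(x,r)))$ as $r\downarrow0$.

Lift the measures to $\R^d$. Let $z_j\in2\Z^d$ be nearest to $R^jx$, and let
$T_jy=R^jy-z_j$. We have $S_n\circ T_j^{-1}=W_j+S_{n-j}$, where
$W_j(y)=\sum_{k=1}^jQ(R^{-k}(y+z_j))$. So the image of $\mu$ under $T_j$ is a
multiple of $e^{-W_j}\mu$. Along a subsequence, $W_j$ converges modulo constants
to a function $W$ with
\begin{equation}\label{Eq:Blowup}
W(y')-W(y)=\sum_{k\ge1}\big[Q(R^{-k}(y'+z^k))-Q(R^{-k}(y+z^k))\big],
\qquad z^k\in2\Z^d .
\end{equation}
For $f\in C_c^\infty(\R^d)$,
\[
\int v\cdot(\nabla f)\circ T_j\,d\mu=-R^{-j}\int f\circ T_j\,d\varrho
=o\big(\mu(B(x,R^{-j}))\big).
\]
Since $x$ is a Lebesgue point and $\mu$ is doubling, it follows that
$\int v_0\cdot\nabla f\,e^{-W}d\mu=0$. Thus $e^{-W}\mu$ is invariant under
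translations along $v_0$.

The measure $\mu(\cdot+tv_0)$ therefore has density $\exp(W(y+tv_0)-W(y))$ with
respect to $\mu$. This continuous density is $2\Z^d$-periodic, because $\mu$ is
periodic and has full support. So we may average (\ref{Eq:Blowup}), with
$y'=y+tv_0$, over the translates of $y$ by $2\Z^d$. The $k$th term becomes an
increment of a function on $\T$ with Lipschitz constant $R^{-k}\Lip Q$. Hence the
logarithm of the density is bounded uniformly in $y$ and $t$. By
(\ref{Eq:Gibbs}), $v_0$ is flat. \hfill$\square$

\subsection{Proof of Theorem \ref{T:Self}(1)--(3)}

By Theorem \ref{T:Hom}(1), $|\ln D_{n+m}-\ln D_n-\ln D_m|\le C$. Fekete's lemma
gives $D_n\asymp R^{-n(d_w-2)}$ for some $d_w$, and $d_w\ge2$ because $D_n\le1$.
The flat directions, together with $0$, form a subspace that is invariant under
signed permutations. It is therefore $\{0\}$ or $\R^d$. Since $S_n(0)=0$, it is
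$\R^d$ exactly when $\sup_n\|S_n\|_\infty<\infty$. The criterion for $d_w>2$ now
follows from Theorem \ref{T:Dichotomy}.

On a ball of radius $R^n$, the potential $U$ differs from
$S_n(R^{1-n}\,\cdot)$ by a function of oscillation at most $C$. After rescaling,
Proposition \ref{P:Harnack} gives the hypotheses of Theorem \ref{T:Cited} with
$\Psi(r)=\max(r^2,r^{d_w})$. This proves (2).

Let $\bQ^n$ have levels $Q$ for $k<n$ and $0$ for $k\ge n$. Multiplying the
process by $R$ shows that
\[
H_{\bQ^n}(R\zeta,Rp)=R^2\,\frac{D_{n-1}}{D_n}\,H_{\bQ^{n-1}}(\zeta,p).
\]
Both Hamiltonians converge to $H_\infty$, which is not identically zero. So
$D_{n-1}/D_n$ converges, necessarily to $R^{d_w-2}$. This completes (1) and
proves the scaling relation in (3).

Superlinearity and scaling show that $H_\infty(0,p)>0$ for $p\ne0$. Continuity,
scaling and Lemma \ref{L:Negative} then give
\[
H_\infty(0,p)\asymp|p|^{d_w},\qquad
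H_\infty(\zeta,\zeta/2)\le-c|\zeta|^{d_w},\qquad
H_\infty(\zeta,p)\le C(|\zeta|+|p|)^{d_w}.
\]
A subgradient $\beta$ at $0$ satisfies $p\cdot\beta\le H_\infty(\zeta,p)$ for all
$p$. The second and third bounds give $\zeta\cdot\beta\le-c|\zeta|^{d_w}$ and
$|\beta|\le C|\zeta|^{d_w-1}$. Together these prove (3). \hfill$\square$

\subsection{Proof of Theorem \ref{T:Self}(4)}

Subtract a constant so that $Q$ has mean zero. The limit $\sigma^2$ exists
because $|\fint Q\,Q(R^k\cdot)|\le CR^{-k}$. Fix a large $m$, let
$0<\alpha\le m^{-2}$, and put $u=\alpha S_m$. Constants below do not depend on
$m$ or $\alpha$. For $s=\pm1$, define $\Phi_k$ by (\ref{Eq:Compose}) with
$\Phi=\mathrm{id}+s\nabla\Delta^{-1}u$. Summing over the levels gives
\[
|\Phi-\mathrm{id}|+|\Phi_k-\mathrm{id}|\le C\alpha,\qquad
|\nabla\Phi-I|\le Cm\alpha,\qquad|\nabla^2\Phi|\le C\alpha R^m .
\]
Let $\Lambda(A)=A$ if $s=1$, and $\Lambda(A)=\cof A$ if $s=-1$. Put
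\[
\mathcal N_k=e^{-s\alpha S_{km}}\Lambda(\nabla\Phi_k)\Lambda(\nabla\Phi_k)^T,
\qquad \mathcal B=e^{-su/2}\Lambda(\nabla\Phi).
\]
By symmetry $\fint\mathcal N_k=E_kI$ for a number $E_k$. The rows of
$\nabla\Phi_k$ are gradients, the rows of $\cof\nabla\Phi_k$ are divergence free,
and both matrices have mean $I$. The Dirichlet and Thomson principles therefore
give $a(\alpha S_{km})^s\le E_k$.

Since $\Lambda$ is multiplicative,
\[
\mathcal N_{k+1}(x)=(\mathcal B(x)+O(\alpha^2))\,\mathcal N_k(R^mx)\,
(\mathcal B(x)+O(\alpha^2))^T .
\]
Let $\eta_k$ be the supremum of $|\fint\psi\,(\mathcal N_k/E_k-I)|$ over
functions $\psi$ on $\T$ with $|\psi|\le1$ and $\Lip\psi\le1$. Averaging over the
preimages under $x\mapsto R^mx$ divides Lipschitz constants by $R^m$, and
$\Lip\mathcal B\le C\alpha R^m$. Hence for such $\psi$
\begin{equation}\label{Eq:Recursion}
\frac1{E_k}\fint\psi\,\mathcal N_{k+1}=\fint\psi\,\mathcal B\mathcal B^T
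+O\big(\alpha^2+\eta_k(\alpha+R^{-m}\Lip\psi)\big).
\end{equation}
We have $\mathcal B\mathcal B^T=I+\alpha\sum_{i=0}^{m-1}g(R^i\cdot)+O(m^2\alpha^2)$,
where $g$ is a fixed matrix function of mean zero. So
$\fint\psi\,(\mathcal B\mathcal B^T-I)=O(\alpha)$, and (\ref{Eq:Recursion}) gives
$\eta_{k+1}\le C\alpha+C(\alpha+R^{-m})\eta_k$. Since $\eta_0=0$ and $m$ is
large, $\eta_k\le C\alpha$ for all $k$.

Take $\psi=1$ in (\ref{Eq:Recursion}) and expand to second order. The matrix
$A=\nabla^2\Delta^{-1}u$ has $\tr A=u$ and $\fint|A|^2=\fint u^2$. Also
$\cof(I-A)-(I-uI+A)$ is $O(|A|^2)$ and has mean zero. For either sign we find
\[
\frac{E_{k+1}}{E_k}=\frac1d\fint|\mathcal B|^2+O(\alpha^2)
=1+s\Big(\frac12-\frac1d\Big)\fint u^2+O(\alpha^2+m^3\alpha^3).
\]
The two signs give matching upper and lower bounds for $\ln a(\alpha S_{km})$.
The same recursion with $\Phi=\mathrm{id}$ and $s=1$ has $E_k=Z(\alpha S_{km})$,
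and the coefficient $\frac12-\frac1d$ is replaced by $\frac12$. Since $D=a/Z$,
letting $k\to\infty$ gives
\[
m\,(d_w(\alpha Q)-2)\ln R=\frac{\alpha^2}d\operatorname{Var}(S_m)
+O(\alpha^2+m^3\alpha^3).
\]
Divide by $m\alpha^2$, let $\alpha\downarrow0$, and then let $m\to\infty$.
Negative $\alpha$ corresponds to replacing $Q$ by $-Q$. \hfill$\square$

\end{document}
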